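\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\dir}{dir}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\overline{K}}

\newcommand{\switchpic}[4]{%
\begin{tikzpicture}[scale=.5,every node/.style={font=\scriptsize,inner sep=1.5pt}]
\coordinate (o) at (0,0); \coordinate (a) at (-6,-1); \coordinate (p) at (-1,-3);
\coordinate (q) at (#1); \coordinate (r) at (#2);
\coordinate (rr) at (#3); \coordinate (pp) at (#4);
\fill[black!12] (o)--(2,-1)--(2,1)--cycle (o)--(1,2)--(-1,2)--cycle
  (o)--(-2,1)--(a)--cycle (o)--(p)--(1,-2)--cycle
  (q)--(r)--(rr)--cycle (q)--(pp)--(p)--cycle;
\draw (p)--(1,-2)--(2,-1)--(2,1)--(1,2)--(-1,2) (-2,1)--(a)--(r);
\draw (2,-1)--(o)--(2,1) (1,2)--(o)--(-1,2) (-2,1)--(o)--(a) (p)--(o)--(1,-2);
\draw (a)--(q)--(p) (r)--(q)--(rr) (q)--(pp);
\draw[very thick,->] (-1,2)--(-2,1);
\draw[very thick,->] (r)--(rr);
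\draw[very thick,->] (pp)--(p);
\node at (.8,0) {$o$}; \node[left] at (a) {$a$}; \node at (-.2,-3.1) {$p$};
\node[above right] at (q) {$q$}; \node[left] at (r) {$r$};
\node[below right] at (rr) {$r'$}; \node[below right] at (pp) {$p'$};
\node[above] at (-1,2) {$c_4$}; \node[above left] at (-2,1) {$c_5$};
\end{tikzpicture}}

\title{Open Rectangle-of-Influence Drawings\\ of Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Open Rectangle-of-Influence Drawings of Plane Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{open rectangle-of-influence drawing}, edges are non-crossing
straight-line segments, and no vertex lies in the interior of the axis-parallel
rectangle spanned by an edge. For plane graphs, a polynomial-time test is known
if the vertices outside filled triangles are required to have distinct
coordinates. The complexity of the unrestricted problem has been open. We show
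that it is NP-complete, even for triconnected graphs of bounded degree, whether
or not the outer face is prescribed. We also solve the problem for biconnected
plane graphs in $2^{O(k)}n^{O(1)}$ time, where $k$ is the total length of the
outer face and the non-triangular inner faces.
\keywords{Rectangle of Influence \and Proximity Drawings \and NP-Completeness}
\end{abstract}

\section{Introduction}

The \emph{rectangle of influence} $R(u,v)$ of two points $u$ and $v$ is the open
axis-parallel rectangle with opposite corners $u$ and $v$. It is empty if $u$
and $v$ share a coordinate. A \emph{planar open weak rectangle-of-influence
drawing}, or \emph{RI-drawing} for short, is a planar straight-line drawing in
which $R(u,v)$ contains no vertex, for every edge $uv$. A \emph{plane graph}
comes with a rotation system and an outer face, and its drawings must respect
both. Rectangle-of-influence drawability was studied by Liotta et
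al.~\cite{llmw} in the strong model, where in addition the rectangle of each
non-adjacent pair must contain a vertex.

A triangle of a plane graph is \emph{filled} if it has vertices in its interior.
Biedl et al.~\cite{bbm} showed that filled triangles are the only obstruction to
planar weak drawings if the rectangles are closed. Open rectangles leave room
for vertices inside a triangle, and this makes the problem harder. Miura et
al.~\cite{mmn} described the possible contents of a filled triangle and gave a
sufficient condition for an inner triangulation to have an RI-drawing. Drawings
on small grids are known for irreducible triangulations~\cite{zv} and for
5-connected plane graphs~\cite{miura}.

The \emph{frame} of a plane graph is obtained by deleting the interior of each
filled triangle. It is drawn \emph{non-aligned} if no two of its vertices share
a coordinate. Alamdari and Biedl showed how to test in polynomial time for an
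RI-drawing with a non-aligned frame, first for inner triangulations~\cite{ab11}
and then for all plane graphs~\cite{ab12}. They also proved NP-completeness for
the case that the embedding may be chosen~\cite{ab12}. That result holds for
non-aligned frames, too, so the hardness lies in the choice of the embedding.
Whether a given plane graph can be tested efficiently for an arbitrary
RI-drawing was left open~\cite{thesis,ab11,ab12}.

The known algorithms work with labelings of the angles, in analogy to
Tamassia's description of orthogonal drawings~\cite{tamassia}. For orthogonal
drawings without bends, the fixed-embedding problem is a flow problem, and
hardness arises only with a variable embedding~\cite{gt}.

\subsubsection{Contribution:}
We show that it is NP-complete to decide whether a plane graph has an
RI-drawing, which settles the problem above. The graphs in our reduction are
triconnected and have bounded degree, and the problem stays hard if the outer
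face may be chosen. The source of the hardness is a quadrangular face with an
edge that may have to be axis-parallel. We then show that triangular faces cause
no such difficulty: for biconnected graphs, the problem is fixed-parameter
tractable in the total length of the outer face and the non-triangular inner
faces. In particular, it is polynomial for inner triangulations with $O(\log n)$
outer vertices, with no restriction on the frame.

Statements marked with $(\star)$ are proven in the appendix.

\section{Preliminaries}

\subsubsection{RI-Drawings.}
For an edge $e=uv$ we write $R(e)=R(u,v)$. An edge is \emph{oblique} if it is
neither horizontal nor vertical. The terms north-east (NE), north-west (NW),
south-west (SW), and south-east (SE) refer to open quadrants. Reflections in an
axis and rotations by $90^\circ$ map RI-drawings to RI-drawings. Moreover, only
the order of the coordinates matters.

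\begin{lemma}[$\star$]\label{lem:rescale}
Applying strictly increasing functions to the $x$-coordinates and to the
$y$-coordinates of the vertices turns an RI-drawing into an RI-drawing of the
same plane graph.
\end{lemma}

\subsubsection{Directions and Angles.}
For a real angle $\theta$, let $\dir(\theta)=2j$ if $\theta=j\pi/2$, and let
$\dir(\theta)=2j+1$ if $j\pi/2<\theta<(j+1)\pi/2$, where $j\in\Z$. This assigns
a \emph{direction} in $\Z_8$ to each directed edge of a straight-line drawing.
The directions $1,3,5,7$ are NE, NW, SW, SE, and reversing an edge adds $4$.

A \emph{corner} $(e,f)$ at a vertex $v$ consists of an edge $e$ and its
counterclockwise successor $f$ around $v$. If the corner extends from the angle
$\theta$ to the angle $\theta'>\theta$, its \emph{size} is
$\alpha(e,f)=\dir(\theta')-\dir(\theta)$. When we walk along a face, keeping it
to the left, the direction increases by $4-\alpha$ at each corner. Hence, each
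planar straight-line drawing of a connected graph satisfies
\begin{equation}\label{eq:sums}
\sum_{\text{corners at }v}\alpha=8
\qquad\text{and}\qquad
\sum_{\text{corners in }F}(4-\alpha)=\pm8
\end{equation}
for all vertices $v$ and faces $F$. Here and below, the negative sign applies to
the outer face. In particular, the sizes in a triangular inner face sum to $4$.
In an RI-drawing each of them is at most $3$, since the vertex at a corner of
size $4$ would lie in the rectangle of the opposite edge.

We compare two assignments of sizes by means of a potential on the edges.

\begin{lemma}[$\star$]\label{lem:potential}
An integer function $\delta$ on the corners of a connected plane graph sums to
zero at each vertex and in each face if and only if there is an integer function
$\varphi$ on the edges with $\delta(e,f)=\varphi(f)-\varphi(e)$ for all corners
$(e,f)$.
\end{lemma}

\subsubsection{Locked Corners.}
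A corner is \emph{square} if it has size $2$ and both its edges are oblique. In
a \emph{marked graph} $G$, some triangular inner faces have one \emph{locked}
corner. The plane graph $G^+$ is obtained as follows. Into each face $uvw$ that
is locked at $v$, insert a vertex $z$ adjacent to $u,v,w$, and then a vertex
$z'$ adjacent to $u,z,w$. The next lemma is a variant of the analysis of filled
triangles in~\cite{mmn}.

\begin{lemma}[$\star$]\label{lem:lock}
The graph $G^+$ has an RI-drawing if and only if $G$ has an RI-drawing in which
all locked corners are square.
\end{lemma}

\subsubsection{Orthogonal Representations.}
We use Tamassia's theorem in the following form.

\begin{theorem}[\cite{tamassia}]\label{thm:tamassia}
Assign a positive integer $\sigma$ to each corner of a connected plane graph
such that $\sum\sigma=4$ at each vertex and $\sum(2-\sigma)=\pm4$ in each face.
Then the graph has a planar drawing in which each edge is a horizontal or
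vertical segment and each corner has the angle $\sigma\pi/2$.
\end{theorem}

\section{RI-Drawings of Triconnected Plane Graphs}

We encode integers by the amount by which parts of a drawing are rotated against
each other. Encoding numbers by rotation, and letting signals cross by giving
them different magnitudes, goes back to Garg and Tamassia~\cite{gt}. Their
choices are made by flipping subgraphs, which is impossible in a fixed
embedding. We first describe the combinatorial part of the reduction and then
its geometric realization.

\subsection{Plane Difference Systems}

A \emph{plane difference system} is a biconnected plane digraph, possibly with
parallel arcs, in which each arc is labeled with one of the sets $\{1\}$,
$\{0,1\}$, and $\{0,2\}$. Its vertices are integer \emph{variables}. A
\emph{solution} assigns values to them such that, for each arc, the value of the
head minus the value of the tail belongs to the label.

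\begin{lemma}\label{lem:system}
It is NP-hard to decide whether a plane difference system has a solution.
\end{lemma}
\begin{proof}
We reduce from \textsc{Positive 1-in-3-Sat}~\cite{gj}: given $m$ clauses of three
unnegated Boolean variables each, is there an assignment that makes exactly one
variable of each clause true?

We maintain a \emph{row}, i.e., a directed path $p_0,\dots,p_{6m}$ of
$\{0,1\}$-arcs that forms the upper boundary of the system built so far. Its
\emph{bits} are $b_i=p_i-p_{i-1}$. Initially the system consists of the row
only. There are two operations, for $0<i<6m$.
\begin{description}
\item[Mix$(i)$] adds a path of two $\{0,1\}$-arcs from $p_{i-1}$ to $p_{i+1}$
  above the row. Its middle vertex is the new $p_i$. A solution may keep or
  exchange $b_i$ and $b_{i+1}$, and it has no other option.
\item[Test$(i)$] adds a $\{0,2\}$-arc from $p_{i-1}$ to $p_{i+1}$ above the row
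  and then performs Mix$(i)$ above this arc. It enforces $b_i=b_{i+1}$ and
  changes no bit.
\end{description}
Assume that the bits at positions $i,i+1,i+2$ are $b,b,b'$. Perform Mix$(i+1)$,
Mix$(i)$, and Test$(i+1)$. The three bits are permuted and the last two become
equal. So the outcome must be $b',b,b$, and this outcome is feasible. Doing this
twice, we can force a change from $b,b,b',b'$ to $b',b',b,b$.

Begin with Mix$(1),\dots,$ Mix$(6m-1)$. This makes the graph biconnected and
leaves the bits arbitrary. Assign two consecutive positions to each of the $3m$
occurrences of a Boolean variable, keeping the occurrences of each variable
together. Perform Test$(i)$ whenever $i$ and $i+1$ belong to the same variable.
The feasible bit sequences now correspond to the truth assignments. Using
$O(m^2)$ forced exchanges of neighboring pairs, move the occurrences in the
$j$-th clause to the positions $6j-5,\dots,6j$, for all $j$. Finally, add a path
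of two $\{1\}$-arcs from $p_{6j-6}$ to $p_{6j}$ above the row. It requires that
exactly one of the three pairs of the $j$-th clause consists of ones.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a plane graph has an RI-drawing. This holds
even for triconnected plane graphs of bounded degree.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rescale}, the coordinates in an RI-drawing can be replaced by
their ranks. Thus, the problem is in NP. In Sect.~\ref{sec:gadgets} we transform
a plane difference system in polynomial time into a plane graph that has an
RI-drawing if and only if the system has a solution (Lemma~\ref{lem:correct}).
This graph is triconnected and has bounded degree (Lemma~\ref{lem:tricon}).
Hardness follows from Lemma~\ref{lem:system}.
\qed
\end{proof}

\begin{corollary}[$\star$]\label{cor:free}
It is NP-complete to decide whether a triconnected planar graph of bounded
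degree has an RI-drawing for some choice of the outer face.
\end{corollary}

\subsection{From Difference Systems to Plane Graphs}\label{sec:gadgets}

\subsubsection{Networks of Gadgets.}
A \emph{gadget} is a biconnected marked graph with $d\ge2$ distinguished outer
edges $e_1,\dots,e_d$, its \emph{ports}. The ports are numbered and directed
counterclockwise along the outer cycle, with indices modulo $d$. A drawing of a
gadget is \emph{valid} if it is an RI-drawing with square locked corners and
oblique ports. For an outer vertex $v$, let $\beta(v)$ be the total size of the
inner corners at $v$. The \emph{signature} of a valid drawing is
$(\sigma_1,\dots,\sigma_d)$ with
\[
\sigma_i=\frac12\sum_v\bigl(4-\beta(v)\bigr),
\]
where $v$ runs along the outer cycle from the head of $e_i$ to the tail of
$e_{i+1}$. The direction of $e_{i+1}$ is that of $e_i$ plus $2\sigma_i$. Hence,
the $\sigma_i$ are integers. By~\eqref{eq:sums}, their sum is $4$.

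\paragraph{Standard Drawings.}
A port that points NE \emph{faces south}, and its \emph{corridor} consists of
the points on it or vertically below it. By rotating this definition, ports that
point NW, SW, and SE face east, north, and west, respectively. A valid drawing
with integer coordinates is \emph{standard} if it has two properties.
(i)~Each corridor meets the region covered by the gadget only in its port, and
two corridors share at most a common end vertex of their ports.
(ii)~The corridors leave an axis-parallel box around the drawing in
counterclockwise order, with exactly $\sigma_i$ corners of the box between those
of $e_i$ and $e_{i+1}$.

\paragraph{Links.}
A \emph{network} is a simple biconnected plane graph $N$ with a gadget for each
node, where the ports correspond to the incident edges in counterclockwise
order. The marked graph $G(N)$ consists of disjoint copies of these gadgets and
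of one \emph{link} per edge of $N$. The link between the ports $(s,t)$ and
$(s',t')$ has the two \emph{sides} $st'$ and $s't$ and the \emph{diagonal}
$ss'$. The triangle $ss't$ is locked at $s$, and the triangle $s'st'$ is locked
at $s'$. The faces of $G(N)$ outside the gadgets and links are called
\emph{large}. They correspond to the faces of $N$, and the outer face of $G(N)$
corresponds to that of $N$.

A choice of one signature per node assigns a number $\sigma$ to each corner of
$N$. The choice is \emph{consistent} if $\sum(2-\sigma)=\pm4$ in each face of
$N$.

\begin{lemma}\label{lem:compose}
If $G(N)^+$ has an RI-drawing, then the gadgets have valid drawings with
consistent signatures. If the gadgets have standard drawings with consistent
signatures, then $G(N)^+$ has an RI-drawing.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lock}, we may consider RI-drawings of $G(N)$ with square locked
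corners instead.

In such a drawing each port is an edge of a locked corner, so all gadgets are
drawn validly. Consider a side of a link. The corners of the link at its two end
vertices are one locked corner and the two unlocked corners of the other
triangle. Their total size is $2+2=4$. Now let $F$ be a large face. The size of
its corner at a vertex $v$ is $8-\beta(v)$ minus the sizes of the link corners
at $v$. The boundary of $F$ alternates between sides of links and paths that
connect consecutive ports of a gadget. Therefore, $\sum(4-\alpha)$ over $F$
equals $\sum(4-2\sigma)$ over the corresponding face of $N$. Consistency follows
from~\eqref{eq:sums}.

Conversely, assume that standard drawings with consistent signatures are given.
We define a plane graph $Q$. For each node of $N$, take the grid graph on the
integer points of a box that contains the standard drawing in its interior. Each
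corridor leaves the box through a segment of its boundary. For each edge of $N$,
connect the ends of the two respective segments by two edges that bound a new
face with them. Prescribe the angles of the grid within the boxes, and let the
new edges be perpendicular to the boxes. The cells and the new faces have four
right angles, and all their other angles are straight. Each remaining face
corresponds to a face of $N$. By~(ii), a corner of $N$ contributes two angles
$\pi/2$ and $\sigma$ angles $3\pi/2$ to it. So Theorem~\ref{thm:tamassia}
applies and yields a drawing of $Q$.

Each box is now drawn as a grid, possibly rotated and unevenly spaced. Transfer
the standard drawing to this grid. Together with the boundaries of its
corridors, cut off at the box, a standard drawing is an RI-drawing. Thus, by
Lemma~\ref{lem:rescale}, the transferred drawing is valid and still
satisfies~(i). Two linked ports $(s,t)$ and $(s',t')$ now face each other across
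an empty strip, and different strips have disjoint interiors. Say $(s,t)$ faces
south. Then $st'$ and $s't$ are vertical and $s'$ is SE of $s$. Hence, both
locked corners of the link are square, and $R(s,s')$ lies in the strip. The
rectangle of a gadget edge lies in the box of that gadget and contains no vertex
of another one. So we have obtained the desired drawing.
\qed
\end{proof}

\subsubsection{The Gadgets.}
We need three kinds of gadgets. They copy a value, compare two values, and
exclude one combination of three values.

\paragraph{Hubs.}
Take the wheel with center $o=(0,0)$ and rim $c_1,\dots,c_8$, drawn at
\[
(2,-1),\ (2,1),\ (1,2),\ (-1,2),\ (-2,1),\ (-2,-1),\ (-1,-2),\ (1,-2).
\]
Lock the triangles $oc_1c_2$, $oc_3c_4$, $oc_5c_6$, and $oc_7c_8$ at $o$. Let
$\sigma_1,\dots,\sigma_d$ be positive integers with sum $4$. For the \emph{hub of
type} $(\sigma_1,\dots,\sigma_d)$, choose the ports among the rim edges of the
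other four triangles such that $\sigma_i$ locked triangles lie between $e_i$ and
$e_{i+1}$.

\paragraph{Steps.}
The gadget $S$ is a counterclockwise triangle $u,v,w$ with ports $e_1=(u,v)$ and
$e_2=(v,w)$. The gadget $S^*$ is the same triangle, locked at $v$.

\paragraph{Switches.}
For the gadget $K$, take the wheel with its four locked corners, write $a=c_6$
and $p=c_7$, and delete the edge $ap$. Add four vertices $q,r,r',p'$ and the
inner faces
\[
(o,a,q,p),\qquad(a,r,q),\qquad(q,r,r'),\qquad(q,p',p),
\]
each listed counterclockwise. Lock $qrr'$ at $r$ and $qp'p$ at $p$. The ports are
$e_1=(c_4,c_5)$, $e_2=(r,r')$, and $e_3=(p',p)$. See Fig.~\ref{fig:switch}.

The gadget $\mK$ is derived from $K$. For each port $(s,t)$, add an outer vertex
$m$ adjacent to $s$ and $t$, and lock the new triangle at $s$. Then reflect the
embedding. The ports of $\mK$ are the three edges $(m,s)$, starting with the one
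at $c_4$.

\begin{figure}[t]
\centering
\switchpic{-5,-4}{-6,-5}{-5,-6}{0,-4}\hfil
\switchpic{-5,-1}{-4,-6}{-3,-5}{-2,-4}
\caption{Standard drawings of $K$ with signatures $(1,2,1)$ (left) and $(2,0,2)$
(right). Locked triangles are shaded and ports are bold. On the right, $aq$ is
horizontal.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:gadgets}
The gadgets have the following properties.
\begin{enumerate}
\item[(a)] A hub has a standard drawing, and the signature of each valid drawing
  is its type.
\item[(b)] A valid drawing of $S$ has signature $(2,2)$ or $(1,3)$, and a valid
  drawing of $S^*$ has signature $(1,3)$. Each case occurs for a standard
  drawing.
\item[(c)] Both $K$ and $\mK$ have standard drawings with signatures $(1,2,1)$
  and $(2,0,2)$. No valid drawing of $K$ has signature $(2,1,1)$, and no valid
  drawing of $\mK$ has signature $(1,1,2)$.
\end{enumerate}
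\end{lemma}
\begin{proof}
(a) The coordinates above give a standard drawing. In any valid drawing, the
locked corners at $o$ have total size $8$. So all spokes are oblique and the
other corners at $o$ have size $0$. In a triangle with a port, the two remaining
sizes are even and at most $3$, hence both are $2$. If there are $j$ locked
triangles between two consecutive ports, then the $2j$ rim vertices between
these ports satisfy $\sum\beta=2+2+2j+4(j-1)=6j$. The entry of the signature is
$(8j-6j)/2=j$.

(b) The corner at $v$ has size $0$ or $2$, and it has size $2$ if it is locked.
Standard drawings are given by $u,v,w=(1,0),(2,2),(0,1)$ and by
$u,v,w=(0,0),(1,1),(0,2)$.

(c) Put $a=(-6,-1)$ and $p=(-1,-3)$, keep the other vertices of the wheel in
place, and use one of the following rows.
\[
\begin{array}{c|cccc|l}
\text{signature}&q&r&r'&p'&\ e_1,e_2,e_3\text{ face}\\\hline
(1,2,1)&(-5,-4)&(-6,-5)&(-5,-6)&(0,-4)&\ \text{north, west, east}\\
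(2,0,2)&(-5,-1)&(-4,-6)&(-3,-5)&(-2,-4)&\ \text{north, south, south}
\end{array}
\]
These are the two standard drawings in Fig.~\ref{fig:switch}. In the second one,
$q$ lies on the boundary of both $R(o,a)$ and $R(a,r)$.

Suppose that a valid drawing of $K$ has signature $(2,1,1)$. Rotate it so that
$e_1$ points SW. Then $e_2$ points NE and $e_3$ points NW. As in~(a), the corners
at $o$ have sizes $2$ and $0$ alternately, and the triangle $oc_4c_5$ has size
$2$ at $c_4$. So $c_4$ and $c_5$ are NW of $o$, while $a$ and $p$ are SW of $o$.
We have $a\notin R(o,p)$ and $p\notin R(o,a)$, and $op$ follows $oa$
counterclockwise within the same quadrant. This implies $y(p)\le y(a)$.

Since $p'$ is SE of $p$, the locked corner at $p$ puts $q$ SW of $p$. Hence
$y(q)<y(a)$. Since $r'$ is NE of $r$, the locked corner at $r$ puts $q$ NW of
$r$. In the triangle $arq$, the corner at $q$ extends counterclockwise from $qa$
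to $qr$, and its angle is less than $\pi$. As $a$ is higher than $q$ and $r$ is
SE of $q$, it follows that $a$ is NW of $q$. But then $q\in R(a,r)$, a
contradiction.

It remains to consider $\mK$. Attaching a locked triangle $smt$ increases
$\beta(s)$ by $2$. It also adds a vertex $m$, and corners of total size $2$ at
$m$ and $t$. So the sum $\sum(4-\beta)$ changes by $-2$ on one side of the new
port and by $+2$ on the other. As this happens at all three ports, the entries
of the signature are unchanged, and the reflection reverses their order. In
particular, a valid drawing of $\mK$ with signature $(1,1,2)$ would yield one of
$K$ with signature $(2,1,1)$.

Finally, take a standard drawing of $K$. For a port $(s,t)$ facing south, put
$m=(x(t),y(s)-1)$, and treat the other ports by rotation. The new corner at $s$
is square, and $R(s,m)$ lies in the corridor. Suppose that $m\in R(e)$ for an
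edge $e$ of $K$. The vertical line through $m$ meets the relative interior of
$e$, and by~(i) it does so above $t$. Then $t\in R(e)$, which is impossible.
After the reflection, each new corridor is contained in the image of the old
one. Hence, we obtain a standard drawing of $\mK$.
\qed
\end{proof}

\subsubsection{Construction.}
Let $D$ be a plane difference system. We build a network $N$ in four steps, each
of which preserves planarity and biconnectivity.
\begin{enumerate}
\item Replace each $\{0,2\}$-arc $(v,u)$ by two $\{0,1\}$-arcs $(v,w)$ and
  $(w,u)$, where $w$ is a new variable. To the left of this path, add a node
  with gadget $K$ whose ports $e_1,e_2,e_3$ lead to $w,u,v$. To its right, add
  variables $v'$ and $u'$, the $\{1\}$-arcs $(v,v')$ and $(u',u)$, and a node
  with gadget $\mK$ whose ports $e_1,e_2,e_3$ lead to $w,v',u'$.
\item Subdivide each $\{0,1\}$-arc by a node with gadget $S$, and each
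  $\{1\}$-arc by a node with gadget $S^*$. The port $e_1$ leads to the head of
  the arc.
\item Split each variable of degree greater than three into a path of nodes of
  degree three.
\item Compute a planar orthogonal drawing with this embedding and polynomially
  many bends~\cite{tamassia}. Reroute the edges in a small square around each
  node, with a constant number of extra bends, so that the angles are $(2,2)$ at
  the steps and $(1,2,1)$ at the switches, in units of $\pi/2$. Turn each bend
  into a node. To each node that has no gadget yet, assign the hub whose type is
  the sequence of angles at this node.
\end{enumerate}
Let $\sigma^0$ denote the angles in the drawing of Step~4. They sum to $4$ at
each node and satisfy $\sum(2-\sigma^0)=\pm4$ in each face. The output of the
reduction is $G(N)^+$. It is computed in polynomial time.

\subsubsection{Correctness.}
The values of the variables will measure how far the links are rotated from
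their position in this orthogonal drawing.

\begin{lemma}\label{lem:correct}
The graph $G(N)^+$ has an RI-drawing if and only if $D$ has a solution.
\end{lemma}
\begin{proof}
Assume that there is an RI-drawing. Lemma~\ref{lem:compose} gives valid drawings
with consistent signatures $\sigma$. By Lemma~\ref{lem:potential}, there is an
integer function $\varphi$ on the edges of $N$ such that
\begin{equation}\label{eq:phi}
\sigma(e,f)=\sigma^0(e,f)+\varphi(f)-\varphi(e)
\end{equation}
for all corners. At a hub, $\sigma=\sigma^0$ by Lemma~\ref{lem:gadgets}(a), so
all incident edges have the same potential. Therefore, $\varphi$ is constant on
the edges that connect the nodes of one variable with each other and with the
adjacent steps and switches. Take this constant as the value of the variable.

At a step, $\varphi(e_1)-\varphi(e_2)=2-\sigma_1$. By
Lemma~\ref{lem:gadgets}(b), all $\{0,1\}$-arcs and all $\{1\}$-arcs are
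satisfied. At a switch,
\[
\bigl(\varphi(e_2)-\varphi(e_1),\ \varphi(e_3)-\varphi(e_1)\bigr)
=(\sigma_1-1,\ 1-\sigma_3).
\]
Consider a $\{0,2\}$-arc $(v,u)$ of $D$. Since $v'=v+1$ and $u'=u-1$, there are
four cases.
\[
\begin{array}{cc|cc}
\ u-w\ &\ w-v\ &\ \text{signature of }K\ &\ \text{signature of }\mK\ \\\hline
0&0&(1,2,1)&(2,0,2)\\
1&1&(2,0,2)&(1,2,1)\\
1&0&(2,1,1)&(2,1,1)\\
0&1&(1,1,2)&(1,1,2)
\end{array}
\]
Lemma~\ref{lem:gadgets}(c) excludes the last two. Thus $u-v\in\{0,2\}$, and we
have a solution of $D$.

Conversely, let a solution of $D$ be given. For each $\{0,2\}$-arc $(v,u)$, set
$w=(u+v)/2$, $v'=v+1$, and $u'=u-1$. Give each edge of $N$ the value of its
variable as potential, and define $\sigma$ by~\eqref{eq:phi}. This choice is
consistent by Lemma~\ref{lem:potential}. Each hub receives its type, each step
receives a signature listed for it in Lemma~\ref{lem:gadgets}(b), and the
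switches receive signatures from the first two rows of the table. All of these
belong to standard drawings. Lemma~\ref{lem:compose} yields an RI-drawing.
\qed
\end{proof}

\begin{lemma}[$\star$]\label{lem:tricon}
The graph $G(N)^+$ is triconnected and has bounded degree.
\end{lemma}

\section{Almost Triangulated Graphs}

The switch excludes a value between two feasible ones. We show that, with
triangular faces only, all constraints on the potentials are monotone, even
though edges may be axis-parallel. Call an RI-drawing \emph{boxed} if its outer
face is a 4-cycle drawn as an axis-parallel rectangle and all inner faces are
triangles.

\begin{lemma}[$\star$]\label{lem:triangulate}
Each RI-drawing of a biconnected plane graph can be extended to a boxed
RI-drawing by adding an enclosing 4-cycle and further edges.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:shield}
Let $uwc$ be a triangle with $c\notin R(u,w)$. Let $z\in R(u,w)$ be a point
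outside the triangle, on the same side of the line $uw$ as $c$. Then the
horizontal segment from $uw$ to $z$ crosses another side $f$ of the triangle,
and $z\in R(f)$.
\end{lemma}

Let $T$ be a simple plane graph with a chordless outer 4-cycle and triangular
inner faces. Compute a planar straight-line drawing of $T$ whose outer face is
an axis-parallel rectangle~\cite{tutte}, and let $\dir_0$ and $\alpha_0$ be its
directions and sizes. For an integer function $\varphi$ on the edges that
vanishes on the outer cycle, define
\[
\dir(e)=\dir_0(e)+\varphi(e)\pmod 8,\qquad
\alpha(e,f)=\alpha_0(e,f)+\varphi(f)-\varphi(e),
\]
where the first formula applies to both orientations of $e$. We call $\varphi$
\emph{admissible} if each corner of an inner face satisfies
\begin{equation}\label{eq:adm}
0\le\alpha(e,f)\le3,\qquad\text{and}\qquad
\alpha(e,f)\ge1\ \text{ if $\dir(e)$ is even}.
\end{equation}
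Coordinates will be obtained from two topological orderings, as is done for
triangulations with prescribed edge shapes in~\cite{accd,windrose}.

\begin{lemma}\label{lem:admissible}
The graph $T$ has a boxed RI-drawing if and only if there is an admissible
function.
\end{lemma}
\begin{proof}
Rotate a boxed RI-drawing so that its outer edges have the directions $\dir_0$.
Apply Lemma~\ref{lem:potential} to the difference between its sizes and
$\alpha_0$. The resulting function $\varphi$ is constant on the outer cycle, and
we may take it to be zero there. Then $\alpha$, and consequently $\dir$, are
those of the drawing. So~\eqref{eq:adm} holds.

Conversely, let $\varphi$ be admissible. The sizes at a vertex are non-negative
and sum to $8$, and both corners next to an edge of even direction have positive
size. Hence, no two edges leave a vertex in the same even direction.

We claim that no cycle can be traversed using only directions in
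$\{-2,\dots,2\}$. Along such a cycle, two consecutive directions would differ by
at most $3$, by the previous observation. Let $\beta\in\{0,\dots,8\}$ be the
total size to the left of the cycle at the common vertex. The difference is
congruent to $4-\beta$ modulo $8$, so it equals $4-\beta$. Thus
$\sum(4-\beta)=0$. But this sum does not depend on $\varphi$, and it is $\pm8$
for $\alpha_0$. This proves the claim.

Contract the edges of direction $\pm2$, and orient each other edge so that its
direction is in $\{-1,0,1\}$. By the claim, the result has no loops or directed
cycles. A topological ordering provides $x$-coordinates, and $y$-coordinates are
obtained in the same way. Each edge $e$ is then drawn with direction $\dir(e)$.

Each inner face has a corner of size $1$, $2$, or $3$, so it is drawn as a
non-degenerate triangle with the correct orientation. The outer cycle is drawn
as a rectangle. By adding up winding numbers, each generic point of this
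rectangle is covered by exactly one triangle, and no point outside is covered.
Hence, the drawing is planar. No inner corner has size $4$, so no vertex of a
triangle lies in the rectangle of its opposite side. Suppose that a vertex $z$
lies in some $R(e)$, and choose $e$ with the smallest horizontal distance from
$z$. Lemma~\ref{lem:shield}, applied to the face next to $e$ on the side of $z$,
gives a closer edge, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:fpt}
Let $G$ be a biconnected plane graph with $n$ vertices, and let $k$ be the total
length of its outer face and its non-triangular inner faces. In
$2^{O(k)}n^{O(1)}$ time, one can construct an RI-drawing of $G$ or decide that
there is none.
\end{theorem}
\begin{proof}
Enclose $G$ in a new 4-cycle. There are $2^{O(k)}$ ways to triangulate the inner
faces and the region between $G$ and this cycle without new vertices. Discard
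those with loops, parallel edges, or a chord of the 4-cycle. (The rectangle of
such a chord would contain $G$.) By Lemmas~\ref{lem:triangulate}
and~\ref{lem:admissible}, $G$ has an RI-drawing if and only if one of the
remaining graphs $T$ has an admissible function.

The conditions~\eqref{eq:adm} can be written as
\[
\varphi(e)\ge\varphi(f)+\alpha_0(e,f)-3
\qquad\text{and}\qquad
\varphi(f)\ge\varphi(e)+\eta-\alpha_0(e,f),
\]
where $\eta=1$ if $\dir_0(e)+\varphi(e)$ is even and $\eta=0$ otherwise. Each
right-hand side is a non-decreasing function of a single potential. An
admissible function changes by at most $4$ across a corner, so its absolute
value is at most $B=4|E(T)|$.

Start with $\varphi=-B$ on the inner edges and $\varphi=0$ on the outer edges.
While an inequality is violated, raise its left-hand side to the value of its
right-hand side. By monotonicity, $\varphi$ never exceeds any admissible
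function. So we may reject $T$ as soon as an outer edge is raised or a value
exceeds $B$. Otherwise, the process ends after $O(n^2)$ increases with an
admissible function, and the proof of Lemma~\ref{lem:admissible} yields the
drawing.
\qed
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Can inner triangulations with an outer face of arbitrary length be tested
  in polynomial time? Neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:fpt}
  decides this special case.
\item Does the problem remain NP-complete if all faces have length at most four?
\item Is it fixed-parameter tractable in the number of filled triangles?
\end{itemize}

\appendix

\section{Proofs of the Preliminary Lemmas}

\begin{proof}[of Lemma~\ref{lem:rescale}]
Move all vertices linearly from their old to their new positions. All
equalities and strict inequalities between $x$-coordinates, and between
$y$-coordinates, persist during the motion. So the vertices remain distinct, and
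no vertex enters the rectangle of an edge or the relative interior of an
axis-parallel edge. The relative interior of an oblique edge lies in its
rectangle. Hence, no vertex ever touches a non-incident edge, and planarity and
the embedding are preserved.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:potential}]
View each corner $(e,f)$ as an arc from $e$ to $f$. This yields the medial graph,
a connected plane digraph. Its faces correspond to the vertices and faces of the
given graph, and each is bounded by a directed closed walk. The facial walks
generate the cycle space. So $\delta$ sums to zero along all of them if and only
if it is a potential difference.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lock}]
Consider an RI-drawing of $G^+$ and a triangle $uvw$ locked at $v$. No two of
$u,v,w$ lie in opposite open quadrants of $z$, and the three do not lie in a
closed half-plane with $z$ on its boundary. Hence, one of them shares a
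coordinate with $z$. By rotation, assume that it is vertically above $z$. The
other two lie on different sides of the vertical line through $z$. One of them
is lower than $z$, and so the other is not higher than $z$. If the vertex above
$z$ were $u$ or $w$, the interior of the triangle $uzw$ would be contained in
$R(u,w)$. This is impossible because of $z'$. So it is $v$, and the edges $vu$
and $vw$ point SW and SE in some order. The corner at $v$ is square.

Conversely, consider an RI-drawing of $G$ with square locked corners. At a locked
corner at $v$, exactly one axis-parallel ray enters the triangle $uvw$. Say it
points south. Place $z$ and then $z'$ on this ray, very close to $v$. Each new
edge is vertical or has its rectangle inside $R(u,v)$ or $R(w,v)$. It thus
suffices to show that $z$ and $z'$ avoid $R(e)$ for each edge $e$ of $G$. Suppose
that $R(e)$ contains points of the ray arbitrarily close to $v$. Then $v$ lies in
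the relative interior of the top side of $R(e)$. By symmetry, let $e$ end at the
top right corner. The edge that leaves $v$ to the SE either ends in $R(e)$ or
crosses $e$, a contradiction.
\qed
\end{proof}

\section{Triconnectivity and the Choice of the Outer Face}

\begin{proof}[of Lemma~\ref{lem:tricon}]
Gadgets and links have constant size and each vertex belongs to at most two
links, so the degree is bounded. Inserting a vertex of degree three into a
triangular face preserves triconnectivity. It remains to consider the simple
graph $G(N)$. We use the standard criterion that all faces are bounded by cycles
and any two of these meet in at most one vertex or in exactly one edge.

Since $N$ is biconnected, the corners at a node lie in different faces. The paths
between consecutive ports partition the outer vertices of a gadget. Thus, the
large faces are bounded by pairwise disjoint cycles. The edges on no large face
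are the spokes, the ports, the diagonals of the links, the edges $qa$, $qr$,
$qp$ of the switches, and the edges of $\mK$ that were ports in $K$. A spoke ends
at a vertex $o$, which is on no large face. Each other edge in this list joins
two different large faces. So no large face has a chord, and it meets each
triangular face in at most a vertex or an edge.

The only other faces are the quadrangles $oaqp$. They are pairwise disjoint and
have no chords, and $a,q,p$ lie on three different large faces. Finally, two
triangular faces with two common vertices share the edge between them.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:free}]
Membership in NP follows as before. Place two copies of a plane difference
system $D$ side by side. Choose two variables on the outer face of $D$, and join
each of them to its copy by a $\{0,1\}$-arc. The resulting system has a solution
if and only if $D$ has one. Let $N$ be its network. If $D$ has a solution, then
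$G(N)^+$ has an RI-drawing by Lemma~\ref{lem:correct}.

Conversely, consider an RI-drawing of $G(N)^+$ with any embedding. By
triconnectivity, it has the original rotation system, possibly after a
reflection. Delete from $N$ the two paths that stem from the joining arcs. A hub
that loses a port is again a hub, and its type matches the remaining angles. So
we obtain two networks $N_1$ and $N_2$ for $D$, and the proof of
Lemma~\ref{lem:correct} applies to each. In the original embedding, the
subgraphs $G(N_1)^+$ and $G(N_2)^+$ cover disjoint disks. At most one of these
contains the face that is now the outer face. The other subgraph is drawn with
its prescribed outer face, and hence $D$ has a solution.
\qed
\end{proof}

\section{Triangulating RI-Drawings}

\begin{proof}[of Lemma~\ref{lem:shield}]
By symmetry, let $u$ be SW of $w$ and let $z$ be to the left of $uw$. The
horizontal segment lies in $R(u,w)$ and so avoids $u$, $w$, and $c$. It leaves
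the triangle at a point $m$ in the relative interior of a side $f$, which is not
horizontal. Thus, $y(z)$ is strictly between the $y$-coordinates of the ends of
$f$. If $f=uc$, then $x(u)<x(z)<x(m)<x(c)$. If $f=cw$, then $c$ is SW of $w$,
since $m$ is. As $c$ lies above the line $uw$ and outside $R(u,w)$, we get
$x(c)\le x(u)<x(z)<x(w)$. In both cases $z\in R(f)$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:triangulate}]
Add a large enclosing axis-parallel rectangle. Define the \emph{height} of a
point as $y+\varepsilon x$. For small $\varepsilon>0$, the vertices have distinct
heights, and their order refines the order by $y$-coordinate.

We begin with an observation. Let $uw$ be a diagonal of a face, and let $f$ be an
edge whose range of heights contains that of $uw$. Then no vertex $z\in R(u,w)$
is separated from $uw$ by $f$ along the line of constant height through $z$.
Indeed, say $z$ is to the left of $f$, and let $x(u)<x(z)$. At the height of $z$,
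the edge $f$ has an $x$-coordinate greater than $x(z)$. At the height of $u$, it
has an $x$-coordinate at most $x(u)$, since it does not cross $uw$. Moreover, its
range of $y$-coordinates contains that of $uw$. So $z\in R(f)$, a contradiction.

Decompose the bounded faces into trapezoids by segments of constant height
through the vertices. Each trapezoid has one vertex on its bottom side and one
on its top side. Connect these two, unless they are the ends of an edge bounding
the trapezoid. A vertex in the rectangle of such a diagonal would have an
intermediate height and lie beyond the left or right edge of the trapezoid. By
the observation there is none. After this step, each bounded face is a
\emph{monotone mountain}~\cite{fm}: it is bounded by a \emph{base} edge $ab$ and
a path from $a$ to $b$ that is monotone in height. In a mountain that is not a
triangle, the neighbors $u,w$ of any strictly convex vertex $c\notin\{a,b\}$ span
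a diagonal, which cuts off $c$ and leaves a smaller mountain.

We show that $c$ can be chosen with $c\notin R(u,w)$. Say the path lies to the
right of the base. Assume first that some inner vertex of the path has
$x$-coordinate at least $\max\{x(a),x(b)\}$. Not both of $a$ and $b$ are
rightmost vertices of the mountain. So the highest or the lowest rightmost vertex
is an inner vertex of the path, and we take it as $c$. Otherwise, all inner
vertices have $x$-coordinates strictly between $x(a)$ and $x(b)$. Since they
avoid $R(a,b)$, they lie on the horizontal line through the left end of the base.
We take the rightmost one as $c$. It is strictly convex and has a horizontal
edge.

Now $R(u,w)$ contains no vertex on the side of $c$, by Lemma~\ref{lem:shield}. It
contains none on the other side, by the observation applied to the base. So we
can add the edge $uw$ and repeat until all bounded faces are triangles.
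\qed
\end{proof}

\end{document}
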